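\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf Sharp stability for the waveguide conductivity in a hyperbolic equation from a single lateral measurement}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
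We study the recovery of the conductivity of a wave equation in the part $|x_n|<\ell$ of an infinite cylinder, from the Neumann trace of one solution on the part $|x_n|<L$ of the boundary. Under the monotonicity assumptions of Cristofol, Li and Soccorsi we obtain, in a fixed time, a H\"older exponent tending to $1$ exponentially in $L-\ell$, and Lipschitz stability for $L=\infty$. The exponential rate is optimal, and Lipschitz stability can fail for every finite $L$. We then construct one initial state for which Lipschitz stability does hold with finite $L$, in optimal time, with no geometric condition on the conductivity and no knowledge of it near the boundary.
\end{abstract}

\section{Statement of the problem and results}

\subsection{Introduction}
Let $\omega\subset\R^{n-1}$, $n\ge2$, be a bounded domain with $C^2$ boundary, and let $\Omega:=\omega\times\R$. This paper is concerned with the determination of the coefficient $c=c(x)$ of the equation $\pd_t^2u-\nabla\cdot c\nabla u=0$ in $\omega\times(-\ell,\ell)$, when one solution is observed on $\pd\omega\times(-L,L)$ during a time $T$. Cristofol, Li and Soccorsi \cite[Theorem 1.1]{CLS} proved H\"older stability, with an unspecified exponent $\kappa\in(0,1)$ and a suitably large $T=L$. They assume that $c$ is known near the boundary, and that $c$ and the initial state are strictly monotone in a transverse direction. We determine how close to $1$ the exponent can be under these assumptions. We also show that, for a well chosen initial state, one can reach $\kappa=1$ and drop the assumptions.

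In bounded domains, single measurement results mostly rest on the method of Bukhgeim and Klibanov \cite{BK}. Imanuvilov and Yamamoto obtained Lipschitz stability for a potential in \cite{IY01} and H\"older stability for the conductivity in \cite{IY03}. Lipschitz estimates for a principal coefficient are due to Klibanov and Yamamoto \cite{KY}, Bellassoued and Yamamoto \cite{BY}, and Baudouin, de Buhan, Ervedoza and Osses \cite{BBEO}. With local data, Yu, Liu and Yamamoto \cite{YLY} get a H\"older estimate. These works need a pseudoconvex weight, and Stefanov and Uhlmann \cite{SU} need a convex foliation. Similar conditions appear in the recent papers \cite{MZ,Mo}. In waveguides, the H\"older estimate of \cite{CLS} was extended to nonautonomous equations in \cite{BCL}.

Another approach is to design an input that contains many experiments. Helin, Lassas and Oksanen \cite{HLO} proved uniqueness for simple conformally Euclidean metrics in this way, with a weighted sum of boundary point sources. We borrow this general idea, but our coding is different. Uniqueness from a collection of waves emitted by interior point sources is studied in \cite{ISTU}. Lipschitz stability from one random input is proved in \cite{ASS} for finite-dimensional classes of elliptic and parabolic coefficients. We know of no earlier Lipschitz or H\"older estimate for a general conductivity from a single wave without a geometric condition.

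The paper is arranged in four sections. Section \ref{sec-direct} treats the direct problem, including the propagation of wave packets. Section \ref{sec-carl} gives a Carleman estimate whose large parameter varies along the cylinder. The three theorems stated below are proved in Section \ref{sec-inv}.

\subsection{Settings}

\subsubsection{Notations}
We write $x=(x',x_n)$, $\Gamma:=\pd\omega\times\R$, $Q:=\Omega\times(0,T)$ and $\Sigma:=\Gamma\times(0,T)$. The outward unit normal is $\nu=(\nu',0)$. For $d\in(0,\infty]$, the sets $\Omega_d$, $\Gamma_d$, $Q_d$, $\Sigma_d$ are the parts of $\Omega$, $\Gamma$, $Q$, $\Sigma$ where $|x_n|<d$. The norm of $H^k(D)$ is $\|\cdot\|_{k,D}$, and $H^k_0(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in $H^k(\Omega)$. Given $0<c_m<c_M$, we put
$$\cC_k:=\{c\in W^{k,\infty}(\Omega;\R);\ c\ge c_m,\ \|c\|_{W^{k,\infty}(\Omega)}\le c_M\},\qquad T':=c_M^{1/2}T+1,$$
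the norm being chosen so that it dominates $|c|$ and $|\nabla c|$. Finally $P_c:=\pd_t^2-\nabla\cdot c\nabla$, the operator $A_c$ is the Dirichlet realization of $-\nabla\cdot c\nabla$ in $L^2(\Omega)$, and $B_c:=A_c^{1/2}$.

\subsubsection{Statement of the problem}
For $j=1,2$, let $u_j$ solve
\begin{equation}\label{ibvp}
P_{c_j}u_j=0\ \text{in }Q,\qquad u_j=0\ \text{on }\Sigma,\qquad u_j(\cdot,0)=\theta_0,\quad \pd_tu_j(\cdot,0)=0\ \text{in }\Omega .
\end{equation}
By finite speed of propagation, it is enough that $\theta_0$ vanish on $\Gamma$ and belong to $H^1(\Omega_d)$ for every finite $d$. We want to bound $c_1-c_2$ in $\Omega_\ell$ by $\pd_\nu(u_1-u_2)$ on $\Sigma_L$. The observation in \cite[Theorem 1.1]{CLS} has to be read in this way too, since the Dirichlet traces vanish.

\subsubsection{Admissible conductivity coefficients and initial data}
The following conditions are those of our first theorem. Fix an open set $\omega_*\Subset\omega$, a unit vector $a'\in\R^{n-1}$, a number $p>n$ and positive constants $\mathfrak a_0,\eta_0,b_0,M_0$. We ask that $c_1,c_2\in\cC_2$ and
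\begin{gather}
a'\cdot\nabla_{x'}c_1\ge\mathfrak a_0\ \text{in }\Omega,\qquad c_1=c_2\ \text{in }(\omega\setminus\omega_*)\times\R,\label{H1}\\
-a'\cdot\nabla_{x'}\theta_0\ge\eta_0\quad\text{and}\quad|\pd_n\theta_0|\le b_0|a'\cdot\nabla_{x'}\theta_0|\quad\text{in }\omega_*\times(-L,L),\label{H2}\\
\|\theta_0\|_{W^{3,\infty}(\Omega_L)}\le M_0,\qquad\|\pd_t^2u_2\|_{L^2(0,T;W^{2,p}(\omega\times J))}\le M_0,\label{H3}
\end{gather}
for every unit interval $J\subset(-L,L)$. One can always take $b_0=M_0/\eta_0$. For $n\le3$, the bound on $u_2$ follows from the $H^5$ regularity available in \cite{CLS}, because $H^3\subset W^{2,6}$. For larger $n$ it holds for smoother data by \cite[Corollary 2.7]{CLS}, and a bound of this kind is used implicitly in \cite[Section 4.2, Step 2]{CLS}.

\subsubsection{Main results}
Let $\Sigma_L^-$ be the part of $\Sigma_L$ where $a'\cdot\nu'<0$, and put
$$D_L:=\|\pd_t^2\pd_\nu(u_1-u_2)\|_{0,\Sigma_L^-}\in[0,\infty].$$

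\begin{theorem}\label{T1}
There is $T>0$ depending only on $\omega,\mathfrak a_0,c_m,c_M$, and there are $\mu,L_0>0$ depending only on these quantities and $b_0$, such that the following holds under \eqref{H1}--\eqref{H3}.

\noindent{\rm(a)} If $\ell>0$ and $\ell+L_0<L<\infty$, then
$$\|c_1-c_2\|_{1,\Omega_\ell}\le C(D_L+D_L^\kappa),\qquad\kappa=1-\E^{-\mu(L-\ell-L_0)}.$$
{\rm(b)} If $L=\infty$, then
$$C^{-1}D_\infty\le\|c_1-c_2\|_{1,\Omega}+\|\nabla\cdot((c_1-c_2)\nabla\theta_0)\|_{1,\Omega}\le CD_\infty.$$
The constant $C$ depends only on $\omega,\mathfrak a_0,c_m,c_M,b_0,\eta_0,p$ and $M_0$.
\end{theorem}

The left side of (a) is bounded a priori, so the term $D_L$ can be dropped if $C$ may depend on $\ell$. Compared with \cite{CLS}, the time is independent of $\ell$, only one side of the boundary is observed, and only $c_1$ has to be monotone. Two derivatives of the data and of the conductivities are used instead of four.

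To discuss optimality we use a weak notion of stability. Given $c_2$, $\theta_0$, $\omega_*$, $T$ and $0<\ell<L<\infty$, we call $\kappa>0$ a \emph{stability exponent} if, for some $k$ and $C$,
\begin{equation}\label{weak}
\|c_1-c_2\|_{0,\Omega_\ell}\le C\|\pd_\nu(u_1-u_2)\|_{k,\Sigma_L}^\kappa
\end{equation}
whenever $c_1-c_2\in C_0^\infty(\omega_*\times\R)$ is small enough in $C^k$.

\begin{theorem}\label{T2}
{\rm(a)} For each $n\ge2$ there exist a smooth $\omega$, a ball $\omega_*\Subset\omega$, a constant $\mu'>0$, and smooth functions $c_2,\theta_0$ of $x'$, with the following properties. Conditions \eqref{H1}--\eqref{H3} hold with $L=\infty$ for all $C^2$-small perturbations $c_1$ of $c_2$ supported in $\omega_*\times\R$. For all $T>0$ and $0<\ell<L<\infty$, every stability exponent satisfies
$$\kappa\le1-\E^{-\mu'(L-\ell+T+1)}.$$
{\rm(b)} Let $\omega$ be smooth, $\omega_*\ne\emptyset$, $c_2=1$ and $\theta_0\in\bigcap_jD(A_{c_2}^j)$. Then every stability exponent is at most $1/2$, whatever $\ell$, $L$ and $T$.
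\end{theorem}

Thus, for the time $T$ of Theorem \ref{T1}, the best exponent valid for all admissible data satisfies $-\log(1-\kappa)\asymp L-\ell$ as $L-\ell\to\infty$. In particular \cite[Theorem 1.1]{CLS} is false with $\kappa=1$. To put $\theta_0$ in $D(A_{c_2}^{5/2})$, as required there, cut it off beyond $|x_n|=L+T'$ and correct its fourth normal derivative on $\Gamma$ where the cut-off varies. This does not change the data.

By (b), Lipschitz stability without monotonicity calls for an initial state of limited smoothness. Our last result provides one, of any prescribed finite regularity. Let $d_c(x)$ be the distance from $x$ to $\Gamma$ in the metric $c^{-1}dx^2$. None of \eqref{H1}--\eqref{H3} is assumed.

\begin{theorem}\label{T3}
For each integer $r\ge1$ there is a real-valued $\Theta\in H^r_0(\Omega)$, depending only on $\omega$ and $r$, with the following property. Let $\ell,T_0>0$, $T>T_0$ and $L>\ell+c_M^{1/2}T_0$. Let $c_1,c_2\in\cC_{\max(r,2)}$, with $d_{c_1}\le T_0$ in $\Omega_\ell$. Let $u_j$ solve \eqref{ibvp} with $\theta_0$ replaced by $\Theta+\vartheta_j$, where $\vartheta_j\in H_0^{r+1}(\Omega)$ and $\|\vartheta_j\|_{r+1,\Omega}\le M_0$. Then
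\begin{equation}\label{lip}
\|c_1-c_2\|_{1,\Omega_\ell}\le C\|\pd_\nu(u_1-u_2)\|_{H^{r-1}(0,T;L^2(\Gamma_L))}.
\end{equation}
Moreover, with $\kappa=1/(40r(2n+1))$,
\begin{equation}\label{hol}
\|c_1-c_2\|_{L^\infty(\Omega_\ell)}\le C\|\pd_\nu(u_1-u_2)\|_{0,\Sigma_L}^{\kappa}.
\end{equation}
The constant $C$ depends only on $\omega,r,\ell,L,T_0,T,c_m,c_M$ and $M_0$.
\end{theorem}

The condition $d_{c_1}\le T_0$ holds for every $c_1$ if $T_0$ is $c_m^{-1/2}$ times the inradius of $\omega$. The time is optimal: if $T<d_{c_1}(y)$, a change of $c_1$ near $y$ does not affect the data. For $r=1$, one solution of finite energy gives Lipschitz stability in $\cC_2$ with data measured in $L^2(\Sigma_L)$. For $r=5$, the initial state has the Sobolev regularity used in \cite{CLS}.

The terms $\vartheta_j$ may be unknown and different. By linearity the theorem applies to $\theta_0=\vartheta+\eps\Theta$ for all $\vartheta\in H_0^{r+1}(\Omega)$ and $\eps\neq0$, so the initial states for which \eqref{lip} holds are dense in $H^r_0(\Omega)$. Unlike Theorem \ref{T1}(b), estimate \eqref{lip} is one-sided, and it measures the data at the regularity level of $\Theta$. Estimate \eqref{hol} shows that a power law survives in $L^2$ for every $r$. We do not address uniqueness for an arbitrary smooth initial state in the absence of monotonicity.

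\section{Analysis of the direct problem}\label{sec-direct}

\subsection{Energy and trace estimates}
Consider the problem
\begin{equation}\label{lin}
P_cv=f\ \text{in }Q,\qquad v=0\ \text{on }\Sigma,\qquad v(\cdot,0)=g,\quad\pd_tv(\cdot,0)=h\ \text{in }\Omega.
\end{equation}

\begin{lemma}\label{L-en}
Let $c\in\cC_2$, $g\in H_0^1(\Omega)$, $h\in L^2(\Omega)$ and $f\in L^2(Q)$. Let $J$ be an interval and $J'$ its $T'$-neighborhood. Then
\begin{multline}\label{en}
\sup_{t\le T}\big(\|v(t)\|_{1,\omega\times J}+\|\pd_tv(t)\|_{0,\omega\times J}\big)+\|\pd_\nu v\|_{0,\pd\omega\times J\times(0,T)}\\
\le C\big(\|\nabla g\|_{0,\omega\times J'}+\|h\|_{0,\omega\times J'}+\|f\|_{0,\omega\times J'\times(0,T)}\big),
\end{multline}
with $C=C(\omega,T,c_m,c_M)$. If $\pd\omega,c,f,h$ are smooth, $g=0$, and $f,h$ vanish near $\Gamma$, then for finite $L$
\begin{equation}\label{hr}
\|\pd_\nu v\|_{k,\Sigma_L}\le C\big(\|f\|_{C^{k+1}(\overline Q_{L+T'})}+\|h\|_{C^{k+1}(\overline\Omega_{L+T'})}\big),
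\end{equation}
where $C$ depends on $c$ only through $c_m$, $c_M$ and $\|c\|_{W^{k+1,\infty}(\Omega)}$.
\end{lemma}

\begin{proof}
For $J=\R$, \eqref{en} is the energy inequality together with the usual trace estimate. The latter is obtained as in \cite{LLT}, with the multiplier $m(x')\cdot\nabla_{x'}v$, where $m$ is a $C^1$ extension of $\nu'$. The speed of propagation is at most $c_M^{1/2}$, so the data can be multiplied by a cut-off supported in $J'$ without changing $v$ over $J$. With the Poincar\'e inequality in $\omega$, this gives the general case. The same cut-off reduces \eqref{hr} to \cite[Theorem 2.3 and Proposition 2.6]{CLS} and the trace theorem.
\end{proof}

The Poincar\'e inequality also gives $B_c\ge1/C$. By \eqref{en}, the operators
$$\cN_c^\pm g:=\pd_\nu\big(\E^{\mp\I tB_c}B_c^{-1}g\big)$$
are bounded from $L^2(\Omega)$ to $L^2(\Gamma\times(-T,T))$, uniformly in $c\in\cC_2$. For $c\in\cC_r$, the Leibniz rule gives
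\begin{equation}\label{dom}
\|B_c^jg\|_{0,\Omega}\le C\|g\|_{j,\Omega},\qquad g\in H_0^j(\Omega),\quad0\le j\le r+1.
\end{equation}

\subsection{Wave packets}
Fix a real $\chi_0\in C_0^\infty(\{|x|<1\})$ of unit $L^2$ norm. For $y\in\R^n$, a unit vector $\be$ and $\lambda\ge2$, put
\begin{equation}\label{packet}
\psi(x):=\lambda^{n/4}\chi_0(\lambda^{1/2}(x-y))\,\E^{\I\lambda\be\cdot(x-y)},\qquad\phi=\phi_{y,\be,\lambda}:=\re\psi.
\end{equation}
Let $\tau:=c(y)^{1/2}$ and $\sigma:=\lambda\tau$. Since $c-c(y)=O(\lambda^{-1/2})$ on the support of $\psi$, we have $(\nabla\cdot c\nabla+\sigma^2)\psi=O(\lambda^{3/2})$ in $L^2$. If $\psi$ is supported in $\Omega$, the spectral theorem then yields
\begin{equation}\label{quasi}
\|(B_c-\sigma)\phi\|_{0,\Omega}\le\sigma^{-1}\|(A_c-\sigma^2)\phi\|_{0,\Omega}\le C\lambda^{1/2}.
\end{equation}
The ray issued from $(y,\be)$ is the solution of
\begin{equation}\label{ray}
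\dot y(t)=\tau^{-1}c(y(t))\xi(t),\qquad\dot\xi(t)=-(2\tau)^{-1}|\xi(t)|^2\nabla c(y(t)),\qquad(y(0),\xi(0))=(y,\be).
\end{equation}
The curve $y(t)$ is a unit speed geodesic of $c^{-1}dx^2$. The next lemma is a substitute for Gaussian beams \cite{Ra} that needs only two derivatives of $c$. Its norms are those of $L^2(\R^n)$.

\begin{lemma}\label{L-beam}
Let $c\in W^{2,\infty}(\R^n)$ have a positive lower bound. There is a finite energy solution $W$ of $P_cW=0$ in $\R^n\times\R$, with $W(0)=\psi$ and $\pd_tW(0)$ supported in $\operatorname{supp}\psi$, such that for $0\le t\le T$
$$\|W\|\le C,\qquad\big\||x-y(t)|W\big\|\le C\lambda^{-1/2},\qquad\|(\nabla-\I\lambda\xi(t))W\|+\|(\pd_t+\I\sigma)W\|\le C\lambda^{1/2}.$$
The constant depends only on $n$, $\chi_0$, $T$ and the bounds on $c$.
\end{lemma}

\begin{proof}
Let $P_cw=0$, $w(0)=\lambda^{-1}\psi$ and $\pd_tw(0)=-\I\tau\psi$. Then $\|\nabla_{x,t}w\|\le C$, and $w$ is supported in a ball of fixed radius. For $1\le j\le n$, put
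$$w_j:=(x_j-y_j(t))w,\qquad z_j:=(\lambda^{-1}\pd_j-\I\xi_j(t))w,\qquad z_0:=(\lambda^{-1}\pd_t+\I\tau)w.$$
These functions have finite energy, and at $t=0$ their space-time gradients are $O(\lambda^{-1/2})$. Since $P_cz_0=0$, the energy and Poincar\'e inequalities give $\|z_0\|+\|\nabla_{x,t}z_0\|\le C\lambda^{-1/2}$. Hence $\|w\|\le C\lambda^{-1/2}$.

Let $\mathcal E(t):=\lambda^{-1/2}+\sum_{j=1}^n(\|\nabla_{x,t}w_j\|+\|\nabla_{x,t}z_j\|)$, and write $\equiv$ for equality up to a term of norm $O(\mathcal E(t))$. Then $w\equiv0$ and $|x-y(t)|\nabla_{x,t}w\equiv0$. Computing $\pd_jz_0-\pd_tz_j$ and $\sum_{j=1}^n\pd_jz_j$, we find
$$\pd_jw\equiv-\tau^{-1}\xi_j\pd_tw,\qquad\lambda^{-1}\Delta w\equiv\I\xi\cdot\nabla w\equiv-\I\tau^{-1}|\xi|^2\pd_tw.$$
The functions $c$, $\nabla c$, $\dot y$ and $\dot\xi$ are Lipschitz, so \eqref{ray} gives
\begin{align*}
P_cw_j&=-2\dot y_j\pd_tw-2c\,\pd_jw-(\ddot y_j+\pd_jc)w\equiv-2\big(\dot y_j-\tau^{-1}c(y(t))\xi_j\big)\pd_tw=0,\\
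P_cz_j&=\lambda^{-1}\nabla\cdot((\pd_jc)\nabla w)-2\I\dot\xi_j\pd_tw-\I\ddot\xi_jw\equiv-\I\big(\tau^{-1}|\xi|^2\pd_jc(y(t))+2\dot\xi_j\big)\pd_tw=0.
\end{align*}
The energy inequality and Gronwall's lemma imply $\mathcal E(t)\le C\lambda^{-1/2}$. Take $W:=\I\tau^{-1}\pd_tw$. The stated bounds follow, because $(\pd_j-\I\lambda\xi_j)\pd_tw=\lambda(\pd_tz_j+\I\dot\xi_jw)$ and $(\pd_t+\I\sigma)\pd_tw=\lambda\pd_tz_0$.
\end{proof}

Some rays may be trapped, but a shortest path to $\Gamma$ never is. A packet sent in nearly that direction is therefore visible.

\begin{proposition}\label{P-vis}
Let $T_1>T_0$ and $L>\ell+c_M^{1/2}T_1$. There are $\eps_0,\lambda_0,C>0$ with the following property. For every $c\in\cC_2$ and $y\in\Omega_\ell$ with $d_c(y)\le T_0$, there is a unit vector $\be_*$ such that
$$\|\cN_c^+\phi_{y,\be,\lambda}\|_{0,\Gamma_L\times(0,T_1)}^2\ge\frac1{C\log\lambda}$$
whenever $|\be-\be_*|\le\eps_0$, $\lambda\ge\lambda_0$ and $\lambda^{-1/2}\le\dist(y,\Gamma)$.
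\end{proposition}

\begin{proof}
All constants below are uniform in $c$ and $y$. Pick $c_M'>c_M$ with $L>\ell+(c_M')^{1/2}T_1$. Extend $c$ to $\R^n$ with a uniform $W^{2,\infty}$ bound. After composition with a smooth function equal to the identity on $[c_m,c_M]$, the extension has values in $[c_m/2,c_M']$. Let $\rho(x')$ be a $C^2$ function, positive in $\omega$, negative outside $\overline\omega$, constant near infinity, with $|\nabla\rho|=1$ on $\Gamma$.

A shortest path from $y$ to $\Gamma$ is a ray. It meets $\Gamma$ orthogonally at time $t_0=d_c(y)$. Let $\be_*$ be its initial direction. As $\frac{d^2}{dt^2}\rho(y(t))$ is bounded, there is a fixed $\delta\in(0,T_1-T_0)$ such that $\frac d{dt}\rho(y(t))\le-c_m^{1/2}/2$ for $|t-t_0|\le\delta$. For $0\le t\le t_0-\delta$ we have $d_c(y(t))\ge\delta$, hence $\rho(y(t))\ge1/C$. Put $t_1:=t_0+\delta$. The flow \eqref{ray} is Lipschitz in $\be$. So if $\eps_0$ is small and $|\be-\be_*|\le\eps_0$, the ray issued from $(y,\be)$ crosses $\Gamma$ at exactly one time $t_*\in(0,t_1)$, and
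$$|\rho(y(t))|\ge|t-t_*|/C\quad(0\le t\le t_1),\qquad\rho(y(t_1))\le-1/C.$$

Let $W$ be given by Lemma \ref{L-beam} for this ray. For large $\lambda$ it vanishes when $|x_n|\ge L$ and $0\le t\le T_1$. Let $O$ be that one of $\Omega$ and $\R^n\setminus\overline\Omega$ which does not contain $y(t)$. Apply the divergence theorem to $|W|^2\nabla\rho$ in $O$, and use $\nabla|W|^2=2\re\big(\overline W(\nabla-\I\lambda\xi)W\big)$. This gives
$$\|W(t)\|_{0,\Gamma}^2\le C\lambda^{1/2}\|W(t)\|_{0,O}\le C\min\big(\lambda^{1/2},|t-t_*|^{-1}\big).$$
Therefore $\|W\|^2_{0,\Gamma\times(0,t_1)}\le C\log\lambda$.

Now let $U:=\E^{-\I tB_c}\phi$, so that $\|U\|_{0,\Omega}\le1$ and $\|\pd_tU\|_{0,\Omega}\le C\lambda$. Green's formula reads
$$\Big[\int_\Omega\big(\pd_tU\,\overline W-U\,\pd_t\overline W\big)dx\Big]_{t=0}^{t=t_1}=\int_0^{t_1}\!\!\int_{\Gamma_L}c\,\pd_\nu U\,\overline W.$$
At $t=t_1$ the integral on the left is $O(\lambda^{1/2})$, since $y(t_1)$ is at distance at least $1/C$ from $\Omega$. At $t=0$, by \eqref{quasi}, it equals $-2\I\sigma\int\phi\overline\psi+O(\lambda^{1/2})=-\I\sigma+O(\lambda^{1/2})$. Hence $\|\pd_\nu U\|_{0,\Gamma_L\times(0,T_1)}\ge\lambda(C\log\lambda)^{-1/2}$ for large $\lambda$. Finally $\pd_\nu U=\cN_c^+B_c\phi=\sigma\cN_c^+\phi+O(\lambda^{1/2})$ by \eqref{quasi}.
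\end{proof}

\section{Global Carleman estimate with a variable large parameter}\label{sec-carl}

\subsection{The estimate}
In this section $c\in\cC_2$ satisfies $a'\cdot\nabla_{x'}c\ge\mathfrak a_0$, and all functions are real. Choose coordinates in which $a'$ is the first basis vector and $0\le x_1\le\operatorname{diam}\omega$ in $\omega$. Put
$$\gamma:=\frac{c_M^2}{c_m\mathfrak a_0},\qquad h_0:=\gamma\E^{-\gamma\operatorname{diam}\omega},\qquad\beta:=\frac18\min(\mathfrak a_0h_0,c_mh_0^2),\qquad T:=\Big(\frac8\beta\Big)^{1/2},$$
and $G(x,t):=2-\E^{-\gamma x_1}+\beta t^2/2$. Then $\pd_1G\ge h_0$, $1\le G(\cdot,0)\le2$ and $G(\cdot,T)\ge5$ in $\Omega$. Our weight is
$$\Phi(x,t):=-s(x_n)G(x,t),\qquad\Phi_0:=\Phi(\cdot,0),$$
where $s\in C^3(\R)$ is any function such that
\begin{equation}\label{slow}
s\ge s_0,\qquad|s'|,\ |s''|,\ |s'''|\le\mu s.
\end{equation}
The point is that $s$ may grow exponentially.

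\begin{proposition}\label{P-carl}
There are $\mu\in(0,1)$ and $s_0,C\ge1$, depending only on $\omega,\mathfrak a_0,c_m,c_M$, such that under \eqref{slow}
\begin{multline}\label{carl}
\int_Q\E^{2\Phi}\big(s|\nabla_{x,t}v|^2+s^3v^2\big)\le C\int_Q\E^{2\Phi}|P_cv|^2+C\int_{\Sigma^-_\infty}s\E^{2\Phi}|\pd_\nu v|^2\\
+C\int_{\Omega\times\{T\}}s^3\E^{2\Phi}\big(|\nabla_{x,t}v|^2+v^2\big)
\end{multline}
for all $v\in H^2(Q)$ of bounded support with $v=0$ on $\Sigma$ and $\pd_tv(\cdot,0)=0$.
\end{proposition}

\begin{proof}
Write $\pd=\nabla_{x,t}$, $\bg=\operatorname{diag}(c,\dots,c,-1)$ and $[\zeta,\zeta']=\bg\zeta\cdot\zeta'$, so that $\Box:=\pd\cdot\bg\pd=-P_c$. Put $w=\E^\Phi v$, $Y=\bg\pd\Phi$, $m=\Box\Phi-3\beta s$, and
$$S_1=\Box w+[\pd\Phi,\pd\Phi]w,\qquad S_2=2Y\cdot\pd w+mw.$$
Then $S_1-S_2=\E^\Phi\Box v+3\beta sw$, so
\begin{equation}\label{c1}
-S_1S_2\le\E^{2\Phi}|P_cv|^2+Cs^2w^2.
\end{equation}
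Let $H_\Phi(\zeta):=2\sum_{j,k}(\bg\zeta)_j(\pd_jY_k)\zeta_k-((Y\cdot\pd)\bg)\zeta\cdot\zeta$. We have
$$2[\pd w,\pd(Y\cdot\pd w)]=H_\Phi(\pd w)+Y\cdot\pd[\pd w,\pd w],\qquad Y\cdot\pd[\pd\Phi,\pd\Phi]=H_\Phi(\pd\Phi).$$
With $V:=-S_2\,\bg\pd w+([\pd w,\pd w]-[\pd\Phi,\pd\Phi]w^2)Y$, it follows that
\begin{equation}\label{c2}
-S_1S_2=\pd\cdot V+H_\Phi(\pd w)-3\beta s[\pd w,\pd w]+\big(H_\Phi(\pd\Phi)+3\beta s[\pd\Phi,\pd\Phi]\big)w^2+w[\pd m,\pd w].
\end{equation}

For $\zeta=(\xi,\xi_t)$, the choice of $\gamma$ and $\beta$ gives
$$H_{-G}(\zeta)=c\,\pd_1G\,\big(2\gamma c\,\xi_1^2-2(\nabla c\cdot\xi)\xi_1+\pd_1c\,|\xi|^2\big)-2\beta\xi_t^2\ge4\beta c|\xi|^2-2\beta\xi_t^2,$$
since the expression in parentheses is at least $\mathfrak a_0|\xi|^2/2$. As $\beta^2t^2\le c_mh_0^2$, we get
\begin{align*}
H_{-G}(\zeta)-3\beta[\zeta,\zeta]&\ge\beta(c|\xi|^2+\xi_t^2),\\
H_{-G}(\pd G)+3\beta[\pd G,\pd G]&\ge7\beta c(\pd_1G)^2-5\beta^3t^2\ge2\beta c_mh_0^2.
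\end{align*}
By \eqref{slow}, $H_\Phi(\zeta)=s(H_{-G}(\zeta)+O(\mu)|\zeta|^2)$, $\pd\Phi=-s(\pd G+O(\mu))$ and $|\pd m|\le Cs$. For small $\mu$ and large $s_0$, \eqref{c1} and \eqref{c2} thus imply
$$C^{-1}(s|\pd w|^2+s^3w^2)+\pd\cdot V\le\E^{2\Phi}|P_cv|^2.$$
We integrate over $Q$. At $t=0$ the time component of $V$ vanishes, because $\pd_tw=\pd_t\Phi=0$. At $t=T$ we use $|V|\le C(s|\pd w|^2+s^3w^2)$. On $\Sigma$ we have $V\cdot\nu=c^2s\,\pd_1G\,\nu_1|\pd_\nu w|^2$, which is nonnegative outside $\Sigma^-_\infty$. Returning to $v$ gives \eqref{carl}.
\end{proof}

\subsection{A weighted observability inequality}

\begin{corollary}\label{C-obs}
After decreasing $\mu$ and increasing $s_0$, with the same dependence, the following holds. If $g\in H_0^1(\Omega)$ and $f\in L^2(Q)$ have bounded supports and $v$ solves \eqref{lin} with $h=0$, then
$$\int_\Omega\E^{2\Phi_0}(|\nabla g|^2+s^2g^2)\le C\int_Q\E^{2\Phi_0}f^2+C\int_{\Sigma_\infty^-}\E^{-s}|\pd_\nu v|^2.$$
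\end{corollary}

\begin{proof}
By Lemma \ref{L-en} and density we may take $g\in C_0^\infty(\Omega)$ and $f\in C_0^\infty(Q)$, so that $v\in H^2(Q)$. The weighted energy $E(t):=\int_\Omega\E^{2\Phi}(|\pd_tv|^2+c|\nabla v|^2+s^2v^2)$ satisfies
$$|E'(t)|\le C\int_\Omega\E^{2\Phi}(s|\nabla_{x,t}v|^2+s^3v^2+f^2).$$
Hence $E(0)\le\int_0^T(T^{-1}E+|E'|)dt$ is bounded by a multiple of the right side of \eqref{carl}. We have $\Phi\le\Phi_0$ and $s\E^{2\Phi}\le\E^{-s}$, so only the term at $t=T$ remains to be treated.

Assume $\E^{\mu(T'+1)}\le2$. If $J$ is a unit interval, $x\in\omega\times J$ and $z\in\omega\times J'$, then $s(z_n)\le2s(x_n)$. Therefore
$$s(x_n)^3\E^{2\Phi(x,T)}\le s(x_n)^3\E^{-10s(x_n)}\le C\E^{-s_0}\E^{-4s(z_n)}\le C\E^{-s_0}\E^{2\Phi_0(z)}.$$
Summing \eqref{en} over $J=(j,j+1)$, $j\in\mathbb Z$, we bound the term at $t=T$ by $C\E^{-s_0}(E(0)+\int_Q\E^{2\Phi_0}f^2)$. For large $s_0$, its first part is absorbed.
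\end{proof}

\section{Inverse problem}\label{sec-inv}

\subsection{Linearized problem and proof of Theorem \ref{T1}}
We follow the Bukhgeim--Klibanov scheme, with a first order weighted estimate as in \cite{IY03,CLS}. We use Section \ref{sec-carl} with $c=c_1$, and fix $\mu$ so that in addition $4\mu b_0\le h_0$. From now on $s_0$ and $C$ may depend on all the constants listed in the theorem.

Let $1<L<\infty$. Take $\chi\in C_0^\infty(-L,L)$ equal to $1$ on $[1-L,L-1]$, with $C^2$ norm bounded independently of $L$. Put
$$q:=\chi(x_n)(c_1-c_2),\qquad g:=\nabla\cdot(q\nabla\theta_0),\qquad f:=\nabla\cdot(q\nabla\pd_t^2u_2),$$
and let $v$ solve \eqref{lin} with $c=c_1$ and $h=0$. The function $\tilde u(t):=\int_0^t(t-t')v(t')dt'$ has zero Cauchy data and solves $P_{c_1}\tilde u=\nabla\cdot(q\nabla u_2)$. So does $u_1-u_2$ in $Q_{L-1}$. By finite speed of propagation,
\begin{equation}\label{same}
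\pd_\nu v=\pd_t^2\pd_\nu(u_1-u_2)\quad\text{on }\Sigma_{L_1},\qquad L_1:=L-1-T'.
\end{equation}

\begin{lemma}\label{L-w}
If $s_0$ is large enough and $s$ satisfies \eqref{slow}, then
$$\int_\Omega\E^{-4s}(q^2+|\nabla q|^2+g^2+|\nabla g|^2)\le C\int_{\Sigma_\infty^-}\E^{-s}|\pd_\nu v|^2.$$
\end{lemma}

\begin{proof}
Let $X:=\nabla\theta_0\cdot\nabla$. On the support of $q$, \eqref{H2} gives $X\Phi_0\ge s|\pd_1\theta_0|(h_0-2\mu b_0)\ge s\eta_0h_0/2$. For $z\in H^1(\Omega)$ supported in $\operatorname{supp}q$, expanding the identity $\int\nabla\cdot(s\E^{2\Phi_0}z^2\nabla\theta_0)=0$ shows that
$$\|s\E^{\Phi_0}z\|_{0,\Omega}\le C\|\E^{\Phi_0}Xz\|_{0,\Omega}$$
when $s_0$ is large. We have $X(sq)=sg+O(s|q|)$ and $X\pd_jq=\pd_jg+O(|q|+|\nabla q|)$. Taking $z=sq$ and $z=\pd_jq$, and absorbing the errors, we get
\begin{equation}\label{tr}
\int_\Omega s^2\E^{2\Phi_0}(|\nabla q|^2+s^2q^2)\le C\int_\Omega\E^{2\Phi_0}(|\nabla g|^2+s^2g^2).
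\end{equation}
Next, $f=\nabla q\cdot\nabla\pd_t^2u_2+q\Delta\pd_t^2u_2$. On each set $\omega\times J$ in \eqref{H3}, apply the embedding $W^{1,p}\subset L^\infty$ to $\nabla\pd_t^2u_2$, and the embedding $H^1\subset L^{2p/(p-2)}$ to $\E^{\Phi_0}q$. Summation gives
\begin{equation}\label{src}
\int_Q\E^{2\Phi_0}f^2\le C\int_\Omega\E^{2\Phi_0}(|\nabla q|^2+s^2q^2).
\end{equation}
By \eqref{tr}, this is at most $Cs_0^{-2}$ times the left side of the inequality in Corollary \ref{C-obs}, where it can be absorbed. We conclude by \eqref{tr} and $\Phi_0\ge-2s$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T1}]
Put $L_0:=1+T'+\mu^{-1}\log12$, let $L>\ell+L_0$, and set $K:=\E^{\mu(L_1-\ell)}$. Thus $12/K=1-\kappa<1$. For $s_1\ge s_0$, the function
$$s(x_n):=s_1\big(1+\E^{\mu(x_n-\ell)}+\E^{-\mu(x_n+\ell)}\big)$$
satisfies \eqref{slow}. We have $s\le3s_1$ for $|x_n|\le\ell$, and $s\ge s_1K\E^{\mu j}$ for $|x_n|\ge L_1+j$. By \eqref{en} and \eqref{H3}, the $L^2$ norm of $\pd_\nu v$ over any unit interval in $x_n$ is at most $C$. Lemma \ref{L-w} and \eqref{same} now give
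\begin{equation}\label{fin}
\|q\|_{1,\Omega_\ell}^2+\|g\|_{1,\Omega_\ell}^2\le C\E^{12s_1}\big(D_L^2+\E^{-Ks_1}\big),\qquad s_1\ge s_0.
\end{equation}
Take $s_1=s_0+K^{-1}\log D_L^{-2}$ if $0<D_L<1$, take $s_1=s_0$ if $D_L\ge1$, and let $s_1\to\infty$ if $D_L=0$. This proves (a).

Under the assumptions of (b), \eqref{fin} holds for all large finite $L$ with the same constant. Take $s_1=s_0$, let $L\to\infty$, and then let $\ell\to\infty$. This gives the second inequality of (b). For the first, take $\chi=1$ and use \eqref{en} with $J=\R$, together with the unweighted form $\|f\|_{0,Q}\le C\|q\|_{1,\Omega}$ of \eqref{src}.
\end{proof}

\subsection{Optimality: proof of Theorem \ref{T2}}
We first construct the reference medium.

\begin{lemma}\label{L-ref}
For each $n\ge2$ there are a smooth bounded domain $\omega\subset\R^{n-1}$, a ball $\omega_*\Subset\omega$, a number $\sigma>0$ and $c_2,\theta_0\in C^\infty(\overline\omega)$ such that
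$$c_2>0,\quad\pd_1c_2>0,\quad-\nabla\cdot c_2\nabla\theta_0=\sigma^2\theta_0\quad\text{in }\overline\omega,\qquad\theta_0=0\quad\text{on }\pd\omega.$$
Moreover, on $\overline{\omega_*}$ we have $c_2=\E^{x_1}$, the function $\theta_0$ depends only on $x_1$, and $\pd_1\theta_0<0$.
\end{lemma}

\begin{proof}
For $n=2$, take $\omega=(0,1)$, $c_2=\E^{x_1}$ and a Dirichlet eigenfunction. For $n\ge3$, $\omega$ will be a thin shell around a smooth closed convex hypersurface $S\subset\{x_1\ge0\}$ containing an open piece of $\{x_1=0\}$. Let $\mathbf n$ be the inner unit normal of $S$. After a dilation, $|\operatorname{div}_S\mathbf n|\le1/8$, and $x_1\ge2$ wherever $\mathbf n_1\le0$.

Let $\rho$ be the signed distance to $S$ in the metric $\E^{-x_1}dx'^2$, positive inside. In the normal coordinates $(z,\rho)$, $z\in S$, write Lebesgue measure as $J(z,\rho)\,dz\,d\rho$. The vector field $\pd_\rho$ is $\E^{x_1}\nabla\rho=\E^{x_1/2}\nabla\rho/|\nabla\rho|$, and its divergence is $\pd_\rho\log J$. Over the flat piece, $\rho=2(1-\E^{-x_1/2})$ and $J=J_0(\rho):=(1-\rho/2)^{-1}$. For $\mathcal J:=J/J_0$ we obtain, on $S$,
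\begin{equation}\label{78}
|\nabla\rho|\,|\pd_\rho\log\mathcal J|=\big|\tfrac12\mathbf n_1+\operatorname{div}_S\mathbf n-\tfrac12\E^{-x_1/2}\big|\le\tfrac78 .
\end{equation}
For large $\sigma$, solve $-(J_0F')'=\sigma^2J_0F$ with $F(0)=1$ and $F'(0)=0$. Let $\rho_-<0<\rho_+$ be the zeros of $F$ closest to $0$, and put $I(\rho):=\int_0^\rho J_0F=-\sigma^{-2}J_0F'$. As $\sigma\to\infty$, we have $\sigma\rho_\pm\to\pm\pi/2$, and $\sigma I(\cdot/\sigma)\to\sin$ in $C^\infty$ on bounded intervals. Define
$$\omega:=\{\rho_-<\rho<\rho_+\},\qquad\theta_0:=F(\rho),\qquad c_2:=\E^{x_1}b,\qquad b:=1-\frac1{\mathcal JI}\int_0^\rho(\pd_\rho\mathcal J)\,I.$$
The function $b$ is smooth on $\overline\omega$, as the only zero of $I$ there is simple. It satisfies $\pd_\rho(\mathcal JIb)=\mathcal JI'=JF$. Hence
$$\nabla\cdot c_2\nabla\theta_0=J^{-1}\pd_\rho(JbF')=-\sigma^2J^{-1}\pd_\rho(\mathcal JIb)=-\sigma^2\theta_0.$$
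Further, $|b-1|+|\nabla_zb|=O(1/\sigma)$. Since $I'I^{-2}\int_0^\rho I=\frac{\cos\sigma\rho}{1+\cos\sigma\rho}+o(1)$ uniformly on $\overline\omega$,
$$\pd_\rho b=-b\,\pd_\rho\log\mathcal J+(1-b)\frac{I'}I=-\frac{\pd_\rho\log\mathcal J(z,0)}{1+\cos\sigma\rho}+o(1).$$
By \eqref{78}, $|\nabla b|\le7/8+o(1)$. So $\pd_1c_2=\E^{x_1}(b+\pd_1b)>0$ for large $\sigma$. Over the flat piece $b=1$, and we take for $\omega_*$ a small ball there, with closure in $\{0<\rho<\rho_+\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Take the objects of Lemma \ref{L-ref}, so that $u_2=\cos(\sigma t)\theta_0$. Conditions \eqref{H1}--\eqref{H3} hold as claimed, with suitable constants. After a translation, $\omega_*=\{|x'|<4d\}$ for some $d>0$, and $\nabla\cdot c_2\nabla=c_2(\Delta+\pd_1)$ in $\omega_*\times\R$.

\smallskip\noindent{\it Step 1.} We build solutions of $(\Delta+\pd_1)h=0$ that are large on the axis and bounded near $\pd\omega_*\times\R$, by a form of Runge's pole shifting. The function
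$$E(x',\zeta):=\E^{-x_1/2}\int_0^\infty t^{-n/2}\exp\Big(-\frac{|x'|^2+\zeta^2}{4t}-\frac t4\Big)dt$$
is, for real $\zeta=x_n$, a multiple of a fundamental solution of $\Delta+\pd_1$. It is holomorphic in $\zeta$ where $|x'|^2+\re\zeta^2>0$. For $x'\in\omega_*$, it is bounded where this quantity is bounded below by a positive constant.

Let $R:=L+T'+1$ and fix $\ell_0\in(\max(0,\ell-1),\ell)$. The map $z(w):=R-\frac{4d}\pi\operatorname{artanh}w$ sends the unit disc onto the strip $|\im z|<d$. We have $z(w_0)=\ell_0$ for
$$w_0:=\tanh\frac{\pi(R-\ell_0)}{4d},\qquad1-w_0\ge\E^{-\pi(R-\ell_0)/(2d)}.$$
In $\mathcal U:=\omega_*\times(-\infty,R-1/2)$, expand $E(x',x_n-z(w))=\sum_{K\ge0}h_K(x)w^K$ near $w=0$. Each $h_K$ is real and solves $(\Delta+\pd_1)h_K=0$. Cauchy's inequalities, first on a disc where $|z-R|\le1/8$ and then on the unit disc, give
\begin{equation}\label{hK}
|h_K|\le CC_0^K\ \text{in }\mathcal U,\qquad|h_K|\le C\ \text{in }\mathcal U\cap\{|x'|>2d\},
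\end{equation}
where $C_0\ge2$ depends only on $d$. By interior elliptic estimates, each derivative of $h_K$ obeys the same bounds on compact subsets.

The function $w\mapsto E(0,\ell_0-z(w))$ is real analytic and unbounded on $[0,w_0)$. So its Taylor series has radius of convergence at most $w_0$. Since $2-w_0<1/w_0$,
\begin{equation}\label{big}
|h_K(0,\ell_0)|\ge(2-w_0)^K\quad\text{for infinitely many }K.
\end{equation}

\smallskip\noindent{\it Step 2.} Take $\chi_1\in C_0^\infty(\omega_*)$ equal to $1$ for $|x'|\le3d$, and $\chi_2\in C_0^\infty(\{|x_n|<R-1/2\})$ equal to $1$ for $|x_n|\le R-1$. Put
$$g_K:=\chi_1\chi_2h_K,\qquad\eps:=C_0^{-2K},\qquad c_1:=c_2+\eps g_K/\pd_1\theta_0.$$
Then $c_1\to c_2$ in $C^\infty$ as $K\to\infty$, and $P_{c_1}(u_1-u_2)=\eps\cos(\sigma t)\pd_1g_K$. Let $a(t):=\sigma^{-2}(1-\cos\sigma t)$. The function $v:=u_1-u_2-\eps a(t)\pd_1g_K$ has zero Cauchy data, equals $u_1-u_2$ near $\Gamma$, and solves
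$$P_{c_1}v=\eps a(t)\Big(c_2\,\pd_1(\Delta+\pd_1)g_K+\nabla\cdot\big((c_1-c_2)\nabla\pd_1g_K\big)\Big).$$
In $\Omega_{R-1}$, the first term in parentheses is supported in $\operatorname{supp}\nabla\chi_1$, so by \eqref{hK} it is bounded in each $C^j$, uniformly in $K$. The second is $O(\eps C_0^{2K})=O(1)$ in each $C^j$. By \eqref{hr}, $\|\pd_\nu(u_1-u_2)\|_{k,\Sigma_L}\le C\eps$.

On the other hand, the interior estimate for $h_K$ near $(0,\ell_0)$ gives $\|c_1-c_2\|_{0,\Omega_\ell}\ge\eps|h_K(0,\ell_0)|/C$. So \eqref{weak} and \eqref{big} force $2-w_0\le C_0^{2(1-\kappa)}$. This implies
$$1-\kappa\ge\frac{1-w_0}{4\log C_0}\ge\frac{\E^{-\pi(L-\ell+T'+2)/(2d)}}{4\log C_0},$$
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Here $u_2$ is smooth. Write $P:=\pd_t^2-\Delta$ and take a real nonzero $\chi\in C_0^\infty(\omega_*\times(-\ell,\ell))$. Then $\nabla\cdot(\chi\E^{\I\lambda x_n}\nabla u_2)=\E^{\I\lambda x_n}(\lambda f_1+f_2)$, where $f_1,f_2$ are smooth and independent of $\lambda$. Put $f_j:=0$ for $j>2$. Starting from zero amplitudes for $j\le0$, define
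$$a_j=f_j+2\I\pd_na_{j-1}-Pa_{j-2},\qquad2\I(\pm\pd_t-\pd_n)a_j^\pm=-Pa_{j-1}^\pm,$$
with $a_j^++a_j^-=-a_j$ and $\I(a_j^+-a_j^-)=-\pd_t(a_{j-1}+a_{j-1}^++a_{j-1}^-)$ at $t=0$. The transport is parallel to the axis, so all amplitudes vanish near $\Gamma$. Fix $N>k+2$ and put
$$V:=\E^{\I\lambda x_n}\sum_{j=1}^{N+1}\lambda^{-j}\big(a_j+\E^{\I\lambda t}a_j^++\E^{-\I\lambda t}a_j^-\big),\qquad c_1:=1+\lambda^{-N}\chi\cos(\lambda x_n).$$
Then $V(0)=0$, while $\pd_tV(0)$ and $PV-\E^{\I\lambda x_n}(\lambda f_1+f_2)$ are $O(\lambda^{j-N})$ in $C^j$. Consequently $v:=u_1-u_2-\lambda^{-N}\re V$ solves \eqref{lin} with $c=c_1$, $g=0$, and $f,h$ of size $O(\lambda^{k+2-2N})$ in $C^{k+1}$. We have $\|c_1-c_2\|_{0,\Omega_\ell}\ge\lambda^{-N}/C$. As $\lambda\to\infty$, \eqref{hr} and \eqref{weak} give $\kappa(2N-k-2)\le N$. Now let $N\to\infty$.
\end{proof}

\subsection{Lipschitz stability: proof of Theorem \ref{T3}}
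A packet of spatial frequency $\lambda$ placed at $y$ oscillates in time at frequency $\lambda c(y)^{1/2}$, and by Proposition \ref{P-vis} this frequency can be detected on the boundary. We place many packets at each point of finer and finer grids. Their frequencies are taken from a Sidon set, that is, a set of integers with distinct differences (cf.\ \cite{ET}). This prevents an unknown $c$ from making too many time frequencies coincide.

\smallskip\noindent{\it Step 1: Definition of $\Theta$.} For an integer $k$, put
$$N=N_k:=2^{2^k},\qquad M:=N^{2n+1},\qquad\Lambda=\Lambda_k:=M^{20},\qquad\delta:=(3M^3)^{-1}.$$
Note that $N_{k+1}=N_k^2$ and $\Lambda_{k+1}=\Lambda_k^2$. Let $\mathcal Y_k$ be the set of $y\in N^{-1}\mathbb Z^n\cap\Omega_k$ with $\dist(y,\Gamma)\ge1/N$. Let $\mathcal D_k$ be a $1/k$-dense subset of the unit sphere of $\R^n$ with at most $Ck^{n-1}$ elements. Form a list $(y_i,\be_i)$, $1\le i\le I_k$, in which each element of $\mathcal Y_k\times\mathcal D_k$ occurs exactly $J:=4\#\mathcal Y_k$ times, and put $\alpha:=(JN^{n+1/4})^{-1/2}$. Since $\#\mathcal Y_k\le CkN^n$, there is $k_0$ depending only on $\omega$ such that $\mathcal Y_k\ne\emptyset$, $I_k\le M$ and $\alpha\ge M^{-1/2}$ for $k\ge k_0$.

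Let $a_i:=2Mi^2+i$. For $i\ne i'$, the difference $a_i-a_{i'}$ determines $(i,i')$: its residue modulo $2M$ gives $i-i'$, and then $i+i'$ is known. Define
$$\lambda_i:=\Lambda\E^{\delta a_i}\in[\Lambda,3\Lambda],\qquad\phi_i:=\phi_{y_i,\be_i,\lambda_i},\qquad\Theta_k:=\alpha\sum_{i=1}^{I_k}\lambda_i^{-r}\phi_i,\qquad\Theta:=\sum_{k\ge k_0}\Theta_k.$$
Each $\phi_i$ belongs to $C_0^\infty(\Omega)$. For $i\ne i'$ we have $|\lambda_i\be_i\pm\lambda_{i'}\be_{i'}|\ge\delta\Lambda$. One integration by parts therefore bounds the $H^j$ scalar product of $\phi_i$ and $\phi_{i'}$ by $C\Lambda^{2j-1/2}/\delta$. Thus, for $0\le j\le r+1$,
\begin{equation}\label{size}
\|\Theta_k\|_{j,\Omega}^2\le C\alpha^2\Lambda^{2(j-r)}(I_k+M^5\Lambda^{-1/2})\le Ck^nN_k^{-1/4}\Lambda_k^{2(j-r)}.
\end{equation}
In particular the series defining $\Theta$ converges in $H_0^r(\Omega)$.

\smallskip\noindent{\it Step 2: Isolated frequencies.} Fix $T_1\in(T_0,T)$ with $L>\ell+c_M^{1/2}T_1$. From now on $k\ge k_1$, where $k_1$ is large and, like $C$, depends only on the quantities listed in the theorem. Put
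$$q:=c_1-c_2,\qquad\mathcal B_k:=\{y\in\mathcal Y_k\cap\Omega_\ell;\ |q(y)|\ge1/N\},\qquad\sigma_{i,j}:=\lambda_ic_j(y_i)^{1/2}.$$
Call an index $i$ \emph{isolated} if $|\log\sigma_{i,1}-\log\sigma_{i',j}|\ge\delta/2$ for all $(i',j)\ne(i,1)$.

Fix $y\in\mathcal B_k$ and consider the indices $i$ with $y_i=y$. The pair $(i',j)=(i,2)$ satisfies the above inequality, since $|\log c_1(y)-\log c_2(y)|\ge1/(c_MN)\ge\delta$. Now fix $y'\in\mathcal Y_k$ and $j\in\{1,2\}$. If the inequality fails for some $i'\ne i$ with $y_{i'}=y'$, then
$$\Big|a_i-a_{i'}+\frac1{2\delta}\log\frac{c_1(y)}{c_j(y')}\Big|<\frac12.$$
This determines the nonzero integer $a_i-a_{i'}$, and hence $i$. So at most $2\#\mathcal Y_k=J/2$ indices with $y_i=y$ are not isolated.

Choose $\be\in\mathcal D_k$ within $\eps_0$ of the vector $\be_*$ that Proposition \ref{P-vis} associates with $(c_1,y)$. At least $J/2$ of the indices with $(y_i,\be_i)=(y,\be)$ are isolated. Letting $y$ vary in $\mathcal B_k$, we get a set $\mathcal I_k$ of isolated indices such that
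\begin{equation}\label{good}
\#\mathcal I_k\ge\frac J2\,\#\mathcal B_k,\qquad\|\cN_{c_1}^+\phi_i\|_{0,\Gamma_L\times(0,T_1)}^2\ge\frac1{C\log N}\quad(i\in\mathcal I_k).
\end{equation}

\smallskip\noindent{\it Step 3: Filtering the data.} The solutions $u_j=\cos(tB_{c_j})(\Theta+\vartheta_j)$ are even in $t$. Let $\mathfrak d:=\pd_t^{r-1}\pd_\nu(u_1-u_2)$ on $\Gamma_L\times(-T,T)$, extended by zero to all times, and let $D$ be its $L^2$ norm. Then $D$ is at most $\sqrt2$ times the norm on the right side of \eqref{lip}.

Fix $\varrho\in C_0^\infty(-1,1)$ with integral $1$, and let $m(\sigma):=\int\varrho(t)\E^{\I\sigma t}dt$. With $b:=\Lambda^{3/4}$, define for $i\in\mathcal I_k$
$$\varrho_i(t):=b\varrho(bt)\E^{-\I\sigma_{i,1}t},\qquad F_i^\pm(\sigma):=\sigma^rm\Big(\frac{\pm\sigma-\sigma_{i,1}}b\Big),\quad\sigma\ge0.$$
Since $1/b<T-T_1$, convolution in time gives, on $\Gamma_L\times(0,T_1)$,
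\begin{equation}\label{conv}
\varrho_i*\mathfrak d=\frac12\sum_{j=1,2}\sum_\pm(-1)^{j-1}(\mp\I)^{r-1}\cN_{c_j}^\pm F_i^\pm(B_{c_j})(\Theta+\vartheta_j).
\end{equation}
The function $m$ is in the Schwartz class and $\sigma_{i,1}\asymp\Lambda$. Hence $|F_i^\pm|\le C\Lambda^r$ and $|(F_i^\pm)'|\le C\Lambda^r/b$. On the spectrum of $B_{c_j}$ we also have $|F_i^\pm(\sigma)|\le C\sigma^{r+1}/\Lambda$. This is clear for $\sigma\ge\sigma_{i,1}/2$, and for smaller $\sigma$ the factor $m$ is $O((b/\Lambda)^4)=O(1/\Lambda)$.

We split $\Theta+\vartheta_j$ into three parts. By \eqref{dom} and \eqref{size},
\begin{align*}
\Big\|F_i^\pm(B_{c_j})\Big(\vartheta_j+\sum_{k'<k}\Theta_{k'}\Big)\Big\|_{0,\Omega}&\le C\Lambda^{-1}\Lambda_{k-1}=C\Lambda^{-1/2},\\
\Big\|F_i^\pm(B_{c_j})\sum_{k'>k}\Theta_{k'}\Big\|_{0,\Omega}&\le C\Lambda^r\Lambda_{k+1}^{-r}=C\Lambda^{-r}.
\end{align*}
Both are $O(\alpha/M)$. For the packets in $\Theta_k$, \eqref{quasi} and the bound on $(F_i^\pm)'$ give
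$$F_i^\pm(B_{c_j})\phi_{i'}=F_i^\pm(\sigma_{i',j})\phi_{i'}+O(\Lambda^{r-1/4})\quad\text{in }L^2(\Omega).$$
We have $F_i^+(\sigma_{i,1})=\sigma_{i,1}^r$. In all other cases $|\pm\sigma_{i',j}-\sigma_{i,1}|\ge\delta\Lambda/C$, because $i$ is isolated, and so $|F_i^\pm(\sigma_{i',j})|\le CM^3\Lambda^{r-1/4}$. There are at most $M$ packets, and $M^4\Lambda^{-1/4}=1/M$. The operators $\cN_{c_j}^\pm$ being bounded, \eqref{conv} becomes
$$\varrho_i*\mathfrak d=\tfrac12(-\I)^{r-1}\alpha\,c_1(y_i)^{r/2}\,\cN_{c_1}^+\phi_i+O(\alpha/M)\quad\text{in }L^2(\Gamma_L\times(0,T_1)).$$
In view of \eqref{good},
\begin{equation}\label{line}
\|\varrho_i*\mathfrak d\|^2_{0,\Gamma_L\times(0,T_1)}\ge\frac{\alpha^2}{C\log N},\qquad i\in\mathcal I_k.
\end{equation}

\smallskip\noindent{\it Step 4: Completion of the proof.} The numbers $\sigma_{i,1}$, $i\in\mathcal I_k$, are at mutual distance at least $\delta\Lambda/C\ge b$. So $\sum_{i\in\mathcal I_k}|m((\sigma-\sigma_{i,1})/b)|^2\le C$ on $\R$, and Plancherel's theorem yields $\sum_{i\in\mathcal I_k}\|\varrho_i*\mathfrak d\|^2_{0,\Gamma_L\times\R}\le CD^2$. With \eqref{good}, \eqref{line} and $J\alpha^2=N^{-n-1/4}$, this gives
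$$N^{-n}\,\#\mathcal B_k\le CN^{1/4}(\log N)D^2\le CN^{1/3}D^2.$$
The domain $\Omega_\ell$ satisfies the cone condition, so each of its points lies within $C/N$ of $\mathcal Y_k\cap\Omega_\ell$. As $q$ is Lipschitz, there is $C_1$ such that
$$E_k:=\{x\in\Omega_\ell;\ |q(x)|>C_1/N_k\}$$
lies within distance $C/N_k$ of $\mathcal B_k$. Hence $|E_k|\le CN_k^{1/3}D^2$ for all $k\ge k_1$. Outside $E_{k-1}$ we have $|q|\le C_1N_k^{-1/2}$ in $\Omega_\ell$, and therefore
$$\|q\|_{L^1(\Omega_\ell)}\le c_M|E_{k_1}|+C_1\sum_{k>k_1}N_k^{-1/2}|E_k|\le CD^2.$$
Stein's extension operator \cite{St} for the Lipschitz domain $\Omega_\ell$ is bounded on both $L^1$ and $W^{2,\infty}$. Let $\tilde q$ be the extension of $q|_{\Omega_\ell}$, multiplied by a fixed cut-off equal to $1$ on $\Omega_\ell$. Then
$$\|q\|_{1,\Omega_\ell}^2\le\int_{\R^n}\tilde q\,(\tilde q-\Delta\tilde q)\le C\|q\|_{L^1(\Omega_\ell)}\le CD^2,$$
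which is \eqref{lip}.

For \eqref{hol}, assume that $\eps:=\|q\|_{L^\infty(\Omega_\ell)}>0$. Let $k\ge k_1$ be the least integer with $C_1/N_k<\eps$. Then $N\le C\eps^{-2}$, and $E_k$, $\mathcal B_k$ and $\mathcal I_k$ are nonempty. In \eqref{line}, move the $r-1$ time derivatives from the data to $\varrho_i$. This gives
$$M^{-1}\le C\Lambda^{r-1}\|\pd_\nu(u_1-u_2)\|_{0,\Sigma_L}.$$
So $C\|\pd_\nu(u_1-u_2)\|_{0,\Sigma_L}\ge M^{-20r}\ge\eps^{40r(2n+1)}/C$, and Theorem \ref{T3} is proved.\qed

\end{document}
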